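\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{Nearly shortest $t$-design curves on $S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{spherical $t$-design curve} is a closed curve along which every polynomial of degree at most $t$ has the same mean as on the whole sphere. Lindblad showed that $S^3$ carries a simple $t$-design curve of every length at least $\mathscr Ct^2$, for an unspecified constant $\mathscr C$, and Ehler proved the analogous statement in all dimensions. We show that on $S^3$ any $\mathscr C>1/2$ will do once $t$ is large, whereas no $t$-design curve is shorter than $0.4279t^2$. This locates the minimal length, for large $t$, within a factor of $1.17$. We also show that the least $\mathscr C$ valid for all $t\geq1$ is exactly $2\pi$.
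\end{abstract}

\maketitle

\section{Background and main results}\label{sec:intro}

\begin{definition}[Definition 2.1 of Ehler and Gr\"ochenig \cite{EG}]
Write $P_t(S^d)$ for the real polynomials of degree at most $t$ on the unit sphere $S^d$, and $\avg f$ for the mean of a function $f$ over the sphere. A closed, piecewise smooth curve $\gamma$ on $S^d$, of length $\ell(\gamma)>0$ and with finitely many self-intersections, is a \emph{$t$-design curve} if its arc length integral satisfies
\[\int_\gamma f=\ell(\gamma)\avg f\quad\text{for all }f\in P_t(S^d).\]
\end{definition}

These curves are the one-dimensional counterparts of spherical designs, whose minimal order of size was found by Bondarenko, Radchenko, and Viazovska \cite{BRV}. Ehler and Gr\"ochenig proved that their length is at least of order $t^{d-1}$ and attained this order on $S^2$ \cite[Theorems 1.1--1.2]{EG}. Lifting those curves through the Hopf map, Lindblad \cite[Theorem 1.2]{L} found a constant $\mathscr C$ such that $S^3$ carries a simple $t$-design curve of each length $L\geq\mathscr Ct^2$, for every $t\geq1$. Ehler \cite{E} has since reached the order $t^{d-1}$, with smooth simple curves, on all closed connected manifolds of dimension $d\geq2$. What remains is the leading constant, for which these existence theorems give no value. In the other direction, King and Mixon \cite[Theorem 4]{KM} (see also \cite[Theorem 2.3]{EKL}) sharpened an explicit bound of Ehler and Gr\"ochenig \cite{EG2}. On $S^3$ their constant in front of $t^2$ is $\frac\pi{12}\sqrt{5/3}=0.337\ldots$. Theorem \ref{thm:main} raises this constant and supplies a nearly matching upper bound. Throughout, $j_1=3.8317\ldots$ is the first positive zero of the Bessel function $J_1$.

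\begin{theorem}[Main Theorem]\label{thm:main}
\leavevmode
\begin{enumerate}[(i)]
\item Let $C>1/2$. For all sufficiently large $t$ and every $L\geq Ct^2$, there is a smooth, simple $t$-design curve on $S^3$ of length $L$.
\item For $t\geq3$, every $t$-design curve $\gamma$ on $S^3$ satisfies
\[\ell(\gamma)\geq\frac{2\pi}{j_1^2}(t+2)^2>0.4279(t+2)^2.\]
\item For every $t\geq1$ and $L\geq2\pi t^2$, there is a smooth, simple $t$-design curve on $S^3$ of length $L$. No smaller constant can replace $2\pi$.
\end{enumerate}
\end{theorem}

Most of the work goes into part (i), which we obtain from two statements. The first gives a short curve that is exact after being weighted, and the second trades the weight for arc length. Below, $I$ denotes a parameter circle $\R/\Theta\Z$, and suprema and infima over $I$ are essential ones.

\begin{theorem}\label{thm:braid}
Let $C>1/2$. For all sufficiently large $t$, there are a closed Lipschitz curve $\alpha:I\to S^3$ and a function $w\in L^\infty(I)$ such that $\sup|\alpha'|<Ct^2\inf w$, no nonzero element of $P_t(S^3)$ vanishes identically on $\alpha$, and
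\[\int_I f(\alpha(s))w(s)\,ds=\avg f\quad\text{for all }f\in P_t(S^3).\]
\end{theorem}

\begin{theorem}\label{thm:spiral}
Let $\mathcal P$ be a finite-dimensional space of smooth real functions on a closed oriented Riemannian $3$-manifold $M$. Suppose that $\alpha:I\to M$ is Lipschitz, that no nonzero element of $\mathcal P$ vanishes identically on $\alpha$, and that $w\in L^\infty(I)$ satisfies $\sup|\alpha'|<\inf w$. Then there is a smooth embedded closed curve $\gamma$, homotopic to $\alpha$, with
\[\int_\gamma f=\int_I f(\alpha(s))w(s)\,ds\quad\text{for all }f\in\mathcal P.\]
\end{theorem}

To deduce Theorem \ref{thm:main}(i), apply Theorem \ref{thm:spiral} with $\mathcal P=P_t(S^3)$ to the curve of Theorem \ref{thm:braid} and the weight $Lw$. This gives $\int_\gamma f=L\avg f$, and the choice $f=1$ shows that $\ell(\gamma)=L$.

Theorem \ref{thm:spiral} is a variant of the method of Ehler \cite{E}, who realizes weights by detours of adjustable length and, following \cite{BRV}, selects an exact curve with Brouwer's theorem. Our detours are the spirals of Nash \cite{Nash}. The main new ingredient is Theorem \ref{thm:braid}. Both theorems are proved in Section \ref{sec:const}. Section \ref{sec:explicit} contains parts (ii) and (iii) of Theorem \ref{thm:main} and a discussion of the gap that is left.

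\section{Building $t$-design curves by braiding Hopf fibers}\label{sec:const}

We begin with a sketch. The lemmas follow in Subsections \ref{sub:points} and \ref{sub:curves}, and the proofs of Theorems \ref{thm:braid} and \ref{thm:spiral} in Subsection \ref{sub:formal}.

At the scale $2\pi/t$, polynomials of degree $t$ look like functions on $\R^3$ with spectrum in the unit ball. Such functions are integrated exactly by the vertical lines over a unit square lattice. This remains true if the rows of the lattice slide independently, and also under certain deformations of the lattice. We use this freedom twice. First, we place about $t^2/(4\pi)$ points on $S^2$ so that they look like one of these configurations near \emph{every} point. The Hopf fibers over them have total length about $t^2/2$. Second, we braid the fibers into one closed curve without leaving this class of cross-sections. Connecting arcs would not serve, as they cause errors which are not locally small. Finally, we coil the curve slightly, so that its remaining error can be absorbed by a weight close to $1$.

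Let $\Pi:S^3\to S^2$ be the Hopf map, whose fibers are the circles $\{qe^{i\theta}\}$ in $S^3\subset\mathbb C^2$. In the quotient metric the base is a round sphere of radius $1/2$. For a large multiple $T$ of $8$, put $h=2\pi/T$, and let $\Sigma_T$ and $B_T$ be $S^3$ and this base with all lengths divided by $h$. The fibers then have length $T$, the equator of $B_T$ has length $T/2$ and lies at distance $T/8$ from the poles, and
\begin{equation}\label{eq:vol}
h\operatorname{vol}(\Sigma_T)=T^2/2.
\end{equation}
A \emph{chart} of $\R^2$ will mean an isometry, and a chart of $B_T$ a system of normal coordinates. A chart of $\Sigma_T$ at $q$ is a map $(y,z)\mapsto\exp_q(y)e^{ihz}$, where $\R^2\ni y$ is identified isometrically with the horizontal plane at $q$. On $B_T$ and $\Sigma_T$ we restrict charts to $|y|,|z|<\sqrt T$. In a chart, $\Pi$ is the projection $(y,z)\mapsto y$, the unit field $V$ along the fibers is $\partial_z$, and the metric converges smoothly on bounded sets to the Euclidean one as $T\to\infty$. In this section $\widehat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$, and the \emph{spectrum} of $f$ is the support of $\widehat f$.

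\subsection{Admissible point sets}\label{sub:points}

\begin{definition}
A subset of $\R^2$ is \emph{layered} if it is congruent to $\{(j+u_k,k)\mid j,k\in\Z\}$ for some real numbers $u_k$. It is \emph{admissible} if it is layered, or is a translate of a lattice of covolume $1$ with no nonzero vector shorter than $1$. We write $\mathcal A$ for the family of admissible sets.
\end{definition}

Choosing a reduced basis shows that the admissible lattices are, up to orthogonal maps, exactly the lattices $G\Z^2$ with
\begin{equation}\label{eq:G}
G=\begin{pmatrix}b&bc\\0&1/b\end{pmatrix},\qquad b\geq1,\quad|c|\leq\tfrac12,\quad b^4(1-c^2)\leq1.
\end{equation}
Every $A\in\mathcal A$ is $1$-separated, has covering radius less than $3/4$, and satisfies
\begin{equation}\label{eq:poisson}
\sum_{p\in A}g(p)=\int_{\R^2}g
\end{equation}
for each Schwartz function $g$ with spectrum in the open unit disc. For a layered set, this is Poisson summation along the rows and then across them. For a lattice, it is Poisson summation together with the fact that a planar lattice of covolume $1$ is congruent to its dual.

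We identify point sets, counted with multiplicity, with their counting measures, and we fix metrics for the vague convergence of positive Radon measures on $\R^2$ and $\R^3$. The family $\mathcal A$ is then compact. The \emph{defect} of a discrete subset of $\R^2$ or $B_T$ is the supremum, over all charts, of its distance from $\mathcal A$ when read in that chart. Thus the defects of a sequence of sets tend to $0$ exactly when, for any choice of charts, every subsequence has a further subsequence converging to an admissible set.

\begin{lemma}\label{lem:points}
There are sets $X_T\subset B_T$ of odd cardinality whose defects tend to $0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
We use circles of latitude away from the poles, and deform them slowly into squares near the poles. Fix an integer $W\geq1$. Let $\vartheta_k$ equal $\pi/4$ for $k\leq T^{1/5}$, equal $0$ for $k\geq T^{1/4}$, and be affine in $\log k$ in between. Let $\chi_k$ equal $1$ for $k\leq T^{1/4}$, equal $0$ for $k\geq2T^{1/4}$, and be affine in $k$ in between. For each $k$ we have $\chi_k=1$ or $\vartheta_k=0$, and as $T\to\infty$,
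\begin{equation}\label{eq:slow}
\sup_k\bigl(k|\vartheta_{k+1}-\vartheta_k|+|\chi_{k+1}-\chi_k|\bigr)\to0.
\end{equation}

For $1\leq k\leq T^{1/3}$, the \emph{$k$th ring} is the boundary of the convex hull of the disc $\{|y|\leq k\}\subset\R^2$ and the four \emph{corners} $(\pm k\sec\vartheta_k,0)$, $(0,\pm k\sec\vartheta_k)$. The corners cut the ring into four arcs of a common length $l_k$. Divide each arc into $\lceil l_k\rceil$ equal parts, and mark the endpoints of the parts, as well as the origin. For $k\leq T^{1/5}$ the rings are squares of side $2k$, so there the marked points form a unit square lattice.

Next we adjust the points near each corner. Number the marked points of its ring consecutively by integers $j$, with $j=0$ at the corner. Move those with $|j|\leq W$ outward, parallel to the axis through the corner, by the distance
\[\chi_k\Bigl(\frac12-\rho_k\Bigr)\frac{(W-|j|)^2}{2W}\sec\vartheta_k,\qquad\rho_k:=\sin\vartheta_k\cos\vartheta_k.\]
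This distance is zero unless $T^{1/5}<k<2T^{1/4}$.

Transfer the resulting set to $B_T$ by a chart at the north pole. The metric distortion is $1+o(1)$, so local limits in this region may be computed in the plane. For $T^{1/3}<k<T/8$, let the $k$th ring be the circle at distance $k$ from the pole, and put on it equally spaced points, as many as its length rounded up. Reflect everything to the southern hemisphere, and put $T/2+1$ equally spaced points on the equator. We obtain a set $X_{T,W}$ with an odd number of points.

Let $T\to\infty$ and read $X_{T,W}$ in arbitrary charts. By \eqref{eq:slow} the rings are nested, with gaps at least $1-o(1)$. After passing to a subsequence, one of three cases occurs.

\emph{Case 1: the centers of the charts stay at bounded distance from a pole.} A subsequence converges to a unit square lattice.

\emph{Case 2: their distance from the corners of all rings with $k\leq3T^{1/4}$ tends to infinity.} A bounded window then contains no adjusted points. The rings meeting it have curvature tending to $0$, and their points have spacing tending to $1$. These rings converge to parallel lines at unit distances. That is clear for circles of latitude. For the other rings, note that every tangent line of the $k$th ring is at distance $k$ from the origin, and that by \eqref{eq:slow} the next ring is within $o(1)$ of the dilate of the $k$th by $1+1/k$. So a subsequence converges to a layered set.

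\emph{Case 3: they stay at bounded distance from a corner of the $k$th ring, where $k\to\infty$ and $k\leq3T^{1/4}$.} We may assume that this corner is on the positive first axis, and that $(\vartheta_k,\rho_k,\chi_k)\to(\vartheta,\rho,\chi)$, where $\chi=1$ or $\vartheta=0$. Before the adjustment, the $j$th point of the ring is
\[(k\sec\vartheta_k-|j|\sin\vartheta_k,\ j\cos\vartheta_k)+o(1)\]
for each fixed $j$. By \eqref{eq:slow}, consecutive corners are $\sec\vartheta+o(1)$ apart. Hence a subsequence converges to a set congruent to
\begin{gather*}
Z=\{((k+\psi(j))\sec\vartheta,\ j\cos\vartheta)\mid j,k\in\Z\},\\
\psi(j):=-\rho|j|+\chi\Bigl(\frac12-\rho\Bigr)\frac{(W-|j|)_+^2}{2W}.
\end{gather*}

We claim that the defect of $Z$ tends to $0$ as $W\to\infty$, uniformly in $\vartheta$ and $\chi$. If $\vartheta=0$, then $Z$ is layered. If $\chi=1$, put $H(x)=|x|+(W-|x|)_+^2/(2W)$. This function is $C^1$, with $|H'|\leq1$, and $H'$ is $1/W$-Lipschitz. For $j\in\Z$,
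\[\psi(j)\equiv\frac j2+\Bigl(\frac12-\rho\Bigr)H(j)\pmod1.\]
The right side has slope in $[\rho,1-\rho]$. So on any window of fixed size, $Z$ is within $O(1/W)$ of a translate of a lattice
\[\{((k+\theta j)\sec\vartheta,\ j\cos\vartheta)\mid j,k\in\Z\},\qquad\rho\leq\theta\leq1-\rho.\]
This lattice has covolume $1$. Its nonzero vectors have length at least $\sec\vartheta$ if $j=0$, at least $(\rho^2\sec^2\vartheta+\cos^2\vartheta)^{1/2}=1$ if $|j|=1$, and at least $2\cos\vartheta\geq\sqrt2$ if $|j|\geq2$. It is therefore admissible, which proves the claim.

By the three cases, the upper limit as $T\to\infty$ of the defect of $X_{T,W}$ tends to $0$ as $W\to\infty$. Take $X_T=X_{T,W(T)}$ with $W(T)\to\infty$ sufficiently slowly.
\end{proof}

The next lemma permutes points while keeping the defect small. Its central move is the commutator of a row shift and a column shift, familiar from permutation puzzles. Braiding the lines of a crystal by slips in different directions also appears in work of Kamien and Nelson on polymers \cite{KN}.

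\begin{lemma}\label{lem:cycle}
For each $\delta>0$ there is $D\geq10+1/\delta$ with the following property. Let $0\in A\in\mathcal A$, and let $\tau$ be a $3$-cycle of points of $A$ within distance $7$ of $0$. Then there are $\delta$-Lipschitz paths $y_p:[0,D]\to\R^2$ from $p$ to $\tau(p)$, for $p\in A$, such that the nonconstant paths stay in $\{|y|<D\}$ and each set $\{y_p(z)\mid p\in A\}$ has defect at most $\delta$.
\end{lemma}

\begin{proof}
For small $\varepsilon>0$ we describe a motion in three stages. Its support and speed will be bounded in terms of $\varepsilon$ alone, and its defects will tend to $0$ with $\varepsilon$, uniformly in $A$, $\tau$, and time. It then suffices to fix $\varepsilon$ and slow the motion down.

\emph{Stage 1: creating a square lattice.} Since $\int^\infty dr/r$ diverges, there is a smooth, compactly supported $\zeta:\R^2\to[0,1]$ with $\zeta(x)=1$ for $|x|\leq10/\varepsilon$ and $|x||\nabla\zeta(x)|\leq\varepsilon$ everywhere. If $A$ is layered, write it as $\{(j+u_k,k)\}$ with $|u_k|\leq1/2$, and use the paths
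\[s\mapsto(j+(1-s\zeta(j,k))u_k,\ k),\qquad0\leq s\leq1.\]
On each window of fixed size, the moving set is within $O(\varepsilon)$ of a layered set.

Otherwise $A=G\Z^2$ as in \eqref{eq:G}. Decreasing $b$ to $1$ and then moving $c$ to $0$ preserves \eqref{eq:G}. This gives a path $G_s$ from $G_0=G$ to the identity $G_1$, which we parameterize smoothly with uniformly bounded derivative. Put $\Phi_s(x)=G_{s\zeta(x)}x$. Then $d\Phi_s(x)=G_{s\zeta(x)}+O(\varepsilon)$, and $\Phi_s=G$ outside a compact set. So $\Phi_s$ is a proper local diffeomorphism of $\R^2$, hence a diffeomorphism, and it is uniformly bi-Lipschitz. We use the paths $s\mapsto\Phi_s(x)$, $x\in\Z^2$. On a window of fixed size about $\Phi_s(x)$, the moving set is within $O(\varepsilon)$ of a translate of the admissible lattice $G_{s\zeta(x)}\Z^2$.

In both cases the final set agrees with $\Z^2$ on $\{|x|\leq9/\varepsilon\}$, and the three points have arrived in $Q=\{-20,\ldots,20\}^2$.

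\emph{Stage 2: permuting the square lattice.} Take an $\varepsilon$-Lipschitz function $\varphi:\R\to[0,1]$ equal to $1$ on $[-1/\varepsilon,1/\varepsilon]$ and to $0$ outside $[-2/\varepsilon,2/\varepsilon]$. To \emph{push} a coordinate axis is to slide the points now on it linearly from the positions $j\in\Z$ to the positions $j+\varphi(j)$. To \emph{pull} it is the reverse motion. Push the first axis, push the second, pull the first, and pull the second. The origin is occupied after each step, so each step finds the required set on its axis. The net effect is the $3$-cycle
\[(0,0)\mapsto(0,-1)\mapsto(-1,0)\mapsto(0,0).\]
Within distance $1/\varepsilon-2$ of the origin, the moving set is always $\Z^2$ with one row or one column translated, and so is layered. Any other window of fixed size meets at most one of the axes. If it contains displaced points, the set is within $O(\varepsilon)$ of a layered set there.

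The same motion can be centered at any point of $Q$. The supports of the resulting $3$-cycles form a connected hypergraph, so these $3$-cycles generate the alternating group on a set containing $Q$. A bounded number of such motions therefore permutes our three points as required.

\emph{Stage 3.} Run Stage 1 backwards.
\end{proof}

\subsection{Braids and helices}\label{sub:curves}

For a closed Lipschitz curve $\beta:I\to\Sigma_T$, let $\mu_\beta$ be the image of Lebesgue measure on $I$. The \emph{defect} of $\beta$ is $\sup|\beta'-V|$ plus the supremum, over all charts, of the distance from $\mu_\beta$ to the compact family of measures $\sum_{p\in A}\delta_p\otimes dz$, $A\in\mathcal A$.

\begin{lemma}\label{lem:curve}
There are closed Lipschitz curves $\beta_T$ on $\Sigma_T$, with integer periods, whose defects tend to $0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Fix $\delta$, take $D$ from Lemma \ref{lem:cycle}, and let $T$ be large. The set $X_T$ of Lemma \ref{lem:points} is then $1/2$-separated and has covering radius at most $1$. So the graph joining its points at distance at most $2$ is connected. The vertices of a finite connected graph can be listed with consecutive ones at graph distance at most $3$ \cite{Sek}. Thus $X_T=\{x_1,\ldots,x_N\}$, where $N$ is odd and consecutive points are at most $6$ apart.

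For $1\leq i\leq(N-1)/2$, choose successively points $q_i\in\Pi^{-1}(x_{2i})$ at mutual distances greater than $20D$. This is possible because only $O(D^2)$ earlier points lie within $20D$ of the fiber, each of them excludes an arc of length at most $40D$, and the fiber has length $T$.

Use a chart at $q_i$. There is an admissible set $A\ni0$ such that, on $\{|y|\leq5D\}$, the set $X_T$ agrees with $\{p+e_p\mid p\in A\}$, where $e_p\to0$ uniformly in $p$ and $i$ as $T\to\infty$. Apply Lemma \ref{lem:cycle} to a $3$-cycle $\tau$ of the points corresponding to $x_{2i-1},x_{2i},x_{2i+1}$. Whenever $y_p$ is nonconstant, replace the fiber segment $\{p+e_p\}\times[0,D]$ by
\[z\mapsto\Bigl(y_p(z)+\Bigl(1-\frac zD\Bigr)e_p+\frac zDe_{\tau(p)},\ z\Bigr),\qquad0\leq z\leq D.\]
This modification takes place within $2D$ of $q_i$. It reconnects three strands cyclically and leaves the endpoints of all other strands alone. Reconnecting three distinct closed curves cyclically produces one closed curve. By induction, the first $i$ modifications join the fibers over $x_1,\ldots,x_{2i+1}$ and keep the others separate. In the end we have a single closed curve $\beta_T$, parameterized by the fiber coordinate, of period $NT$.

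Now let $\delta=\delta(T)\to0$ so slowly that the construction is possible, the $e_p$ still tend to $0$, and the metric in a chart still tends to the Euclidean one on the ball of radius $10D$. Then $\sup|\beta_T'-V|\to0$, so in any charts $\mu_{\beta_T}$ is asymptotic to the product of its cross-section with $dz$. Near a point more than $3D$ from every $q_i$, the cross-section is $X_T$. Near any other point it is, up to a congruence and an error $o(1)$, one of the sets of defect at most $\delta$ from Lemma \ref{lem:cycle}. Hence the defect of $\beta_T$ tends to $0$.
\end{proof}

A nonzero function with spectrum in the unit ball can vanish on all vertical lines over an admissible set. Coiling the lines rules this out and does not affect the integration formula. Identify $\R^2$ with $\mathbb C$. Given $A\in\mathcal A$, $\eta>0$, and phases $\phi_p\in\R$, define a measure $\mu$ on $\R^3$ by
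\begin{equation}\label{eq:helix}
\int f\,d\mu=\sum_{p\in A}\int_\R f\bigl(p+\eta e^{i(4\pi z+\phi_p)},z\bigr)\,dz.
\end{equation}

\begin{lemma}\label{lem:helix}
Let $f$ be a smooth function on $\R^3$ with spectrum in the open unit ball, and suppose that $f$ and each of its derivatives is $O((1+|x|)^4)$.
\begin{enumerate}[(a)]
\item If $f$ is a Schwartz function, then $\int f\,d\mu=\int_{\R^3}f$.
\item If $f$ vanishes on the support of $\mu$, then $f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $p$ and expand $f(p+\eta e^{i\phi},z)=\sum_mf_m(z)e^{im\phi}$. Each $f_m$ has spectrum in $(-1,1)$, and $f_m(z)=O((1+|m|)^{-2}(1+|z|)^4)$. Along the helix about $p$, the function $f$ equals
\[\sum_mf_m(z)e^{im(4\pi z+\phi_p)},\]
and the $m$th term has spectrum in $(2m-1,2m+1)$.

In case (a), only the term $m=0$ can have nonzero integral. So $\int f\,d\mu$ is the mean over $\phi$ of $\sum_p\int f(p+\eta e^{i\phi},z)\,dz$. By \eqref{eq:poisson}, this sum equals $\int_{\R^3}f$ for every $\phi$.

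In case (b), the terms have disjoint spectra and sum to zero, so each vanishes. Thus $f$ vanishes on every cylinder $|y-p|=\eta$. By the Paley--Wiener--Schwartz theorem, $f$ is entire of exponential type, so it also vanishes on the complexified cylinders. For real $c$ and $z$, the function $f(\cdot,c,z)$ therefore has a complex zero
\[p_1+\sqrt{\eta^2-(c-p_2)^2},\]
of modulus $O(1+|p|)$, for each $p=(p_1,p_2)\in A$. Two of the complexified circles meet in at most two points, so these zeros are distinct for all but countably many $c$. Their number in a disc of radius $R$ then grows at least like $R^2$. Jensen's formula allows a nonzero function of exponential type only $O(R)$ such zeros. Hence $f(\cdot,c,z)=0$, and $f=0$ by continuity.
\end{proof}

\subsection{From the local models to exact integration}\label{sub:formal}

The proof of \eqref{eq:sampling} below uses Beurling's principle that uniqueness on all limiting configurations implies a sampling inequality \cite{Beu}.

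\begin{proof}[Proof of Theorem \ref{thm:braid}]
Choose $\eta>0$ and $\kappa\in(0,1)$ with $(1+4\pi\eta)/(2\kappa^2)<C$. Let $T$ be the least multiple of $8$ with $\kappa T\geq t$. All limits below are as $t\to\infty$. Rescale a fixed smooth orthonormal horizontal frame on $S^3$ to such a frame $E_1,E_2$ on $\Sigma_T$. With $\beta_T$ as in Lemma \ref{lem:curve}, put
\[\alpha_T(s)=\exp_{\beta_T(s)}\bigl(\eta\cos(4\pi s)E_1+\eta\sin(4\pi s)E_2\bigr),\qquad\mu_T:=\mu_{\alpha_T}.\]
This curve is closed, since $\beta_T$ has integer period. The $E_i$ have covariant derivatives $O(h)$, so on $\Sigma_T$ we have
\begin{equation}\label{eq:speed}
\sup|\alpha_T'|\leq1+4\pi\eta+o(1).
\end{equation}

Take charts with arbitrary centers and with horizontal axes along $E_1,E_2$. Along a subsequence, the strands of $\beta_T$ converge to unit speed vertical lines, exactly one over each point of some $A\in\mathcal A$. Along a further subsequence the phases on all strands converge, and then $\mu_T$ converges vaguely to a measure $\mu$ of the form \eqref{eq:helix}. As the centers were arbitrary, the $\mu_T$-measures of unit balls are uniformly bounded.

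\emph{A reproducing kernel.} Choose an even $a\in C_c^\infty(-1,1)$ equal to $1$ near $[-\kappa,\kappa]$. Let $K$ be the radial Schwartz function on $\R^3$ with $\widehat K(\xi)=a(|\xi|)$, regarded also as an even function of the radius. For points of $\Sigma_T$ at distance $r\in[0,T/2]$, put
\[K_T(r)=\sum_{m\geq1}a\Bigl(\frac mT\Bigr)\frac{h^3m\sin(mhr)}{2\pi^2\sin(hr)}=\frac h{\sin(hr)}\sum_{l\in\Z}(r+lT)K(r+lT).\]
The second equality is Poisson summation, as $rK(r)=\int_\R a(u)u\sin(2\pi ur)\,du$. The factor multiplying $a(m/T)$ is the kernel of the projection onto spherical harmonics of degree $m-1$. So for large $t$, convolution with $K_T$ fixes each $f\in P_t(S^3)$. Moreover,
\begin{equation}\label{eq:kernel}
K_T(r)=O((1+r)^{-10})\text{ uniformly in }T,\qquad K_T\to K\text{ locally uniformly}.
\end{equation}
Indeed, for $r\leq T/4$ the sum over $l\neq0$ is odd and has derivative $O(T^{-10})$. For $r\geq T/4$ the whole sum is odd about $T/2$ and has derivative $O(T^{-10})$.

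\emph{The error is small.} For any points $x_T$, the local convergence of $\mu_T$, \eqref{eq:kernel}, and Lemma \ref{lem:helix}(a) show that every subsequence of $(K_T*\mu_T)(x_T)$ has a further subsequence tending to $\int K\,d\mu=1$. Hence $K_T*\mu_T\to1$ uniformly. Writing $\|f\|_1=\int_{\Sigma_T}|f|$, we get
\begin{equation}\label{eq:error}
\Bigl|\int f\,d\mu_T-\int_{\Sigma_T}f\Bigr|=\Bigl|\int_{\Sigma_T}f\cdot(K_T*\mu_T-1)\Bigr|\leq o(1)\|f\|_1
\end{equation}
uniformly for $f\in P_t(S^3)$.

\emph{The curve controls all polynomials.} We claim that for some constant $C_1$ and all large $t$,
\begin{equation}\label{eq:sampling}
\|f\|_1\leq C_1\int|f|\,d\mu_T\quad\text{for all }f\in P_t(S^3).
\end{equation}
If not, there are $t_n\to\infty$ and nonzero $f_n\in P_{t_n}(S^3)$ with $n\int|f_n|\,d\mu_{T_n}\leq\|f_n\|_1$. Put $\omega_x(y)=(1+\operatorname{dist}(x,y))^{-4}$. Its integral over $\Sigma_T$ is at most an absolute constant $C_0$. The positive function
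\[F_n(x)=\int_{\Sigma_{T_n}}\omega_x|f_n|+n\int\omega_x|f_n|\,d\mu_{T_n}\]
has integral at most $2C_0\|f_n\|_1$. So $F_n(x_n)\leq2C_0|f_n(x_n)|$ at some point $x_n$, and we normalize $f_n(x_n)=1$.

Use charts at $x_n$. Along a subsequence, $\mu_{T_n}$ converges to a measure $\mu$ as in \eqref{eq:helix}, and $f_n\,d\mathrm{vol}$ converges vaguely to a signed measure $\nu$ with $\int(1+|y|)^{-4}d|\nu|\leq2C_0$. Since $f_n=K_{T_n}*f_n$, the bound on $F_n(x_n)$ and \eqref{eq:kernel} imply that $f_n\to f:=K*\nu$ locally uniformly. This $f$ satisfies the hypotheses of Lemma \ref{lem:helix}, and $f(0)=1$. But $\int\omega_{x_n}|f_n|\,d\mu_{T_n}\leq2C_0/n$, so $f$ vanishes on the support of $\mu$. This contradicts Lemma \ref{lem:helix}(b) and proves \eqref{eq:sampling}.

\emph{The weight.} By \eqref{eq:sampling}, the map $f\mapsto f\circ\alpha_T$ embeds $P_t(S^3)$ in $L^1(I)$. By \eqref{eq:error} and \eqref{eq:sampling}, the functional $f\mapsto\int_{\Sigma_T}f-\int f\,d\mu_T$ has norm $o(1)$ on the image. The Hahn--Banach theorem represents it by some $w_0\in L^\infty(I)$ with $\|w_0\|_\infty=o(1)$. Then $w=(1+w_0)/\operatorname{vol}(\Sigma_T)$ satisfies $\int_If(\alpha_T)w=\avg f$. Let $\alpha$ be $\alpha_T$ viewed on the unit sphere, where its speed is multiplied by $h$. By \eqref{eq:vol} and \eqref{eq:speed},
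\[\frac{\sup|\alpha'|}{\inf w}\leq(1+4\pi\eta+o(1))\frac{T^2}2<Ct^2\]
for large $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spiral}]
By hypothesis, $\langle f,g\rangle=\int_If(\alpha)g(\alpha)\,ds$ is an inner product on $\mathcal P$. Fix $\Lambda$ with $\sup|\alpha'|<\Lambda<\inf w$. Mollification and general position give smooth embeddings $\alpha_1$ arbitrarily close to $\alpha$ in the uniform norm, with $|\alpha_1'|<\Lambda$. Mollification also gives smooth functions $w_1\geq\inf w$ arbitrarily close to $w$ in $L^1$. The inner product and the integrals $\int_If(\alpha)w$ change arbitrarily little under these replacements. So adding $g\circ\alpha_1$ to $w_1$, for a suitable small $g\in\mathcal P$, restores these integrals exactly and keeps the weight above $\Lambda$. We may thus assume that $\alpha$ is a smooth embedding and that $w>|\alpha'|$ is smooth.

Let $\mathcal B$ be a closed ball about $0$ in $\mathcal P$, so small that $w_g:=w+g\circ\alpha>|\alpha'|$ for all $g\in\mathcal B$. As $M$ is oriented, $\alpha$ has a smooth orthonormal normal frame $\nu_1,\nu_2$. For $\theta\in(2\pi/\Theta)\Z$ large and positive, put
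\[\gamma_g(s)=\exp_{\alpha(s)}\Bigl(\frac{\sqrt{w_g(s)^2-|\alpha'(s)|^2}}\theta\bigl(\cos(\theta s)\nu_1(s)+\sin(\theta s)\nu_2(s)\bigr)\Bigr).\]
This is a section of a thin tubular neighborhood of $\alpha$, so it is embedded and homotopic to $\alpha$. As $\theta\to\infty$, we have $\gamma_g\to\alpha$ and $|\gamma_g'|\to w_g$, uniformly in $s$ and $g$. Define a continuous map $\Psi:\mathcal B\to\mathcal P$ by
\[\langle\Psi(g),f\rangle=\int_{\gamma_g}f-\int_If(\alpha)w\,ds\quad\text{for all }f\in\mathcal P.\]
Then $\Psi(g)\to g$ uniformly. For large $\theta$, the map $g\mapsto g-\Psi(g)$ sends $\mathcal B$ into itself, and Brouwer's theorem gives a fixed point $g$. There $\Psi(g)=0$, so $\gamma_g$ is the desired curve.
\end{proof}

\section{Explicit bounds and the remaining gap}\label{sec:explicit}

The lower bound adapts Yudin's linear programming argument for spherical designs \cite{Y}. The planar test function $g$ below is the known Euclidean analogue of his function; compare \cite[Proposition 6.1]{CE}. What makes it applicable to curves is that it decreases radially, and so is the projection of a nonnegative radial function on $\R^3$.

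\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Write $\widetilde f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$, and regard radial functions as functions of the radius. Put $\lambda=t+2$ and $R=j_1/\lambda$, so that $2R<\pi/2$. Let $B\subset\R^2$ be the disc of radius $R$ about $0$, and set
\[u(y)=\bigl(J_0(\lambda|y|)-J_0(j_1)\bigr)1_B(y),\qquad g=u*1_B.\]
Since $J_0'=-J_1$, the function $u$ is $C^1$, nonnegative, and radially nonincreasing. It satisfies $(\Delta+\lambda^2)u=c1_B$ with $c=-\lambda^2J_0(j_1)>0$. Hence
\begin{equation}\label{eq:g}
\widetilde g(\xi)=\frac{c\,\widetilde{1_B}(\xi)^2}{\lambda^2-|\xi|^2},\qquad\widetilde g(0)=\pi R^2\int u=\pi R^2g(0).
\end{equation}
In particular $\widetilde g\leq0$ for $|\xi|\geq\lambda$. Also $\widetilde g=O(|\xi|^{-5})$, so $g$ is $C^2$. As a convolution of nonnegative, radially nonincreasing functions, $g$ is radially nonincreasing. Its inverse Abel transform
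\[f(r)=-\frac1\pi\int_r^\infty\frac{g'(v)}{\sqrt{v^2-r^2}}\,dv\]
is therefore continuous, nonnegative, and zero for $r\geq2R$. It satisfies $\int_\R f(\sqrt{v^2+z^2})\,dz=g(v)$. So $2\int_0^{2R}f=g(0)$, and $f$, as a radial function on $\R^3$, has $\widetilde f=\widetilde g$.

Consider the kernel $F(\theta)=f(\theta)\theta/\sin\theta\geq f(\theta)$ on $S^3$, where $\theta$ is geodesic distance. By the Funk--Hecke formula, it acts on spherical harmonics of degree $n$ as multiplication by
\[4\pi\int_0^\pi F(\theta)\frac{\sin((n+1)\theta)}{(n+1)\sin\theta}\sin^2\theta\,d\theta=\widetilde f(n+1)=\widetilde g(n+1).\]
Thus $F=\sum_n\widetilde g(n+1)Z_n$, where $Z_n$ is the projection kernel of degree $n$ and $Z_0=1/(2\pi^2)$. The series converges uniformly because $Z_n=O(n^2)$. For a $t$-design curve $\gamma$, the numbers $\int_\gamma\int_\gamma Z_n$ are nonnegative and vanish for $1\leq n\leq t$. Using \eqref{eq:g} and $\widetilde g(1)\leq\widetilde g(0)$, we obtain
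\[\int_\gamma\int_\gamma F\leq\frac{\widetilde g(1)}{2\pi^2}\ell(\gamma)^2\leq\frac{R^2g(0)}{2\pi}\ell(\gamma)^2.\]

On the other hand, fix a point $x$ of $\gamma$. The function $y\mapsto x\cdot y$ has mean zero on $\gamma$, so the curve reaches distance $\pi/2>2R$ from $x$ and then returns. The distance from $x$ changes at most at unit speed, so
\[\int_\gamma F(\operatorname{dist}(x,\cdot))\geq2\int_0^{2R}f=g(0).\]
Hence $\int_\gamma\int_\gamma F\geq g(0)\ell(\gamma)$, and $\ell(\gamma)\geq2\pi/R^2$ follows.
\end{proof}

For the bound in all degrees, we apply Lindblad's idea of lifting with $(t+1)$-fold symmetry \cite[Theorem 1.3]{L}, which has a weighted form in \cite[Theorem 1.2]{L2}, to an explicit system of circles.

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
A $1$-design curve has mean zero in $\R^4$, so Wirtinger's inequality gives the known bound $\ell(\gamma)\geq2\pi$ (see \cite{KM}). The constant therefore cannot be lowered. The curves $s\mapsto(e^{is}\cos\theta,e^{iks}\sin\theta)$, for $0\leq\theta<\pi/2$ and integers $k\geq2$, are smooth, simple $1$-design curves, and their lengths fill $[2\pi,\infty)$.

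Now let $t\geq2$ and $n=\lfloor t/2\rfloor$. Let $m$ be the least even integer greater than $n$, and put $\theta_k=k\pi/m$. Fej\'er's second quadrature rule \cite{F} states that polynomials $p$ of degree less than $m$ satisfy
\[\int_{-1}^1p=\frac4m\sum_{k=1}^{m-1}S_k\sin\theta_k\,p(\cos\theta_k),\qquad S_k:=\sum_{j=1}^{m/2}\frac{\sin((2j-1)\theta_k)}{2j-1}.\]
Put $S=\min_kS_k$. Then $S=1$ for $m=2$ and $S=2/3$ for $m=4$. We claim that $S>1/2$ for all $m$. The full series of which $S_k$ is a partial sum equals $\pi/4$, and
\[\sum_{j=m/2+1}^J\sin((2j-1)\theta_k)=\frac{(-1)^k-\cos(2J\theta_k)}{2\sin\theta_k}.\]
By Abel summation, the tail of the series is at most $0$ for odd $k$, and at most $1/((m+1)\sin\theta_k)<1/4$ for even $k$. This proves the claim.

On the base sphere of radius $1/2$, take the circles at polar angles $\theta_1,\ldots,\theta_{m-1}$ about each of two perpendicular axes. The equator of each family meets every circle of the other family. So some closed unit speed curve $\alpha_0$ traverses each circle once. Give the circles at angle $\theta_k$ the weight $w=S_k/(\pi m)$. They have length $\pi\sin\theta_k$, so Fej\'er's rule yields
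\[\int f(\alpha_0)w\,ds=\avg f\quad\text{for all }f\in P_n(S^2).\]
No nonzero $f\in P_n(S^2)$ vanishes on $\alpha_0$, because a linear factor could be divided out for each of the $2(m-1)>n$ circles.

Lift $\alpha_0$ horizontally to $S^3$ and multiply the lift by $e^{i\phi s/\ell(\alpha_0)}$. Choose $|\phi|\leq\pi$ so that the final point is $e^{2\pi i/(t+1)}$ times the initial one. This path projects to a closed curve $\alpha$ that generates the fundamental group of the lens space $M=S^3/\langle e^{2\pi i/(t+1)}\rangle$. Its speed is at most $v:=(1+\pi^2/\ell(\alpha_0)^2)^{1/2}$. Suppose that
\begin{equation}\label{eq:threshold}
L>(t+1)\pi mv/S.
\end{equation}
Then Theorem \ref{thm:spiral} applies to $\alpha$, the weight $Lw/(t+1)$, and the pullback of $P_n(S^2)$ to $M$. The resulting curve generates $\pi_1(M)$, so its preimage $\gamma$ in $S^3$ is a single smooth, simple closed curve. For $f\in P_t(S^3)$, the average of $f$ over the deck group equals its average over the Hopf fibers, which is an element of $P_n(S^2)$ with the same mean \cite[Lemmas 2.2--2.4]{L}. Thus $\int_\gamma f=L\avg f$, and $\gamma$ is a $t$-design curve of length $L$.

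It remains to see that the right side of \eqref{eq:threshold} is less than $2\pi t^2$. For $t\in\{2,3\}$ we have $m=2$ and $\ell(\alpha_0)=2\pi$, and it equals $\sqrt5\pi(t+1)<2\pi t^2$. For $t\geq4$ we have $\ell(\alpha_0)>4\pi$, so $v<1.04$. If $4\leq t\leq7$, then $m=4$, and it is at most $6.24\pi(t+1)<2\pi t^2$. If $t\geq8$, then $m\leq3t/4$ and $t+1\leq9t/8$, and it is at most $1.04\cdot\frac{27}{32}\cdot2\pi t^2<2\pi t^2$.
\end{proof}

Let $\mathscr L(t)$ be the infimum of the lengths of $t$-design curves on $S^3$. Theorem \ref{thm:main} gives
\[0.4279<\frac{2\pi}{j_1^2}\leq\liminf_{t\to\infty}\frac{\mathscr L(t)}{t^2}\leq\limsup_{t\to\infty}\frac{\mathscr L(t)}{t^2}\leq\frac12.\]
We have not determined whether the limit exists, and we do not claim that either bound is sharp. The hexagonal lattice of covolume $2/\sqrt3$ satisfies \eqref{eq:poisson} up to normalization, and parallel lines over it correspond to the constant $\sqrt3/4=0.4330\ldots$. Our lower bound is within $1.2\%$ of this flat model. The rows of that lattice cannot slide independently, however, so the proofs of Lemmas \ref{lem:points} and \ref{lem:cycle} do not apply to it.

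\begin{thebibliography}{99}

\bibitem{Beu}
Arne Beurling.
\newblock {\em The collected works of Arne Beurling, Vol.~2: Harmonic analysis}.
\newblock Birkh\"auser, Boston, 1989.

\bibitem{BRV}
Andriy Bondarenko, Danylo Radchenko, and Maryna Viazovska.
\newblock Optimal asymptotic bounds for spherical designs.
\newblock {\em Ann. of Math. (2)}, 178(2):443--452, 2013.

\bibitem{CE}
Henry Cohn and Noam Elkies.
\newblock New upper bounds on sphere packings I.
\newblock {\em Ann. of Math. (2)}, 157(2):689--714, 2003.

\bibitem{E}
Martin Ehler.
\newblock Optimal asymptotic bounds for design curves on manifolds.
\newblock Preprint, arXiv:2611.01895.

\bibitem{EG}
Martin Ehler and Karlheinz Gr\"ochenig.
\newblock $t$-design curves and mobile sampling on the sphere.
\newblock {\em Forum Math. Sigma}, 11:Paper No. e105, 2023.

\bibitem{EG2}
Martin Ehler and Karlheinz Gr\"ochenig.
\newblock Quantitative constraints for stable sampling on the sphere.
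\newblock Preprint, arXiv:2601.04119.

\bibitem{EKL}
Martin Ehler, Clemens Karner, and Pedro~R. L\'opez-G\'omez.
\newblock Asymptotically optimal $t$-design curves on $\mathrm{Gr}_{2,4}$ and $\mathrm{SO}(3)$.
\newblock Preprint, arXiv:2611.34992.

\bibitem{F}
Leopold Fej\'er.
\newblock Mechanische Quadraturen mit positiven Cotesschen Zahlen.
\newblock {\em Math. Z.}, 37:287--309, 1933.

\bibitem{KN}
Randall~D. Kamien and David~R. Nelson.
\newblock Iterated moir\'e maps and braiding of chiral polymer crystals.
\newblock {\em Phys. Rev. Lett.}, 74:2499--2502, 1995.

\bibitem{KM}
Emily~J. King and Dustin~G. Mixon.
\newblock Short spherical $t$-design curves.
\newblock Preprint, arXiv:2607.15386.

\bibitem{L}
Ayodeji Lindblad.
\newblock Asymptotically optimal $t$-design curves on $S^3$.
\newblock Preprint, arXiv:2408.04044.

\bibitem{L2}
Ayodeji Lindblad.
\newblock Lifting design curves.
\newblock Preprint, arXiv:2612.48830.

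\bibitem{Nash}
John Nash.
\newblock $C^1$ isometric imbeddings.
\newblock {\em Ann. of Math. (2)}, 60:383--396, 1954.

\bibitem{Sek}
Milan Sekanina.
\newblock On an ordering of the set of vertices of a connected graph.
\newblock {\em Publ. Fac. Sci. Univ. Brno}, 412:137--142, 1960.

\bibitem{Y}
Vladimir~A. Yudin.
\newblock Lower bounds for spherical designs.
\newblock {\em Izv. Math.}, 61(3):673--683, 1997.

\end{thebibliography}

\end{document}
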